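\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\bb}{\mathfrak b}
\newcommand{\eps}{\varepsilon}
\newcommand{\cov}{\operatorname{cov}}

\title{Sharp Conditions for Convergence of Discrete Percolation Models to the Brownian Web Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Brownian web distance counts how often a particle must change paths in the Brownian web to travel between two points. Belair showed that it is the scaling limit of a percolation model on coalescing aperiodic random walks, if the increment $\zeta$ has five moments and the set $\K$ of permitted jumps has a particular shape. We determine exactly when this convergence holds. For centered aperiodic $\zeta$ of finite variance, it holds if and only if $x^3\P(|\zeta|>x)\to0$ and $\K$ is finite with a nonzero element. This confirms Belair's conjecture on jump sets. The same tail condition is necessary and sufficient for the walks to converge to the Brownian web, for which $3+\eps$ moments were known to suffice. We also find the exact threshold for distances from a fixed point: $x^2(\log x)^k\P(|\zeta|>x)\to0$ for every $k$.
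\end{abstract}

\section{Introduction}

\subsection{Background}
Start a Brownian motion from each point of the space-time plane, and let any two of them merge when they meet. The resulting object is the Brownian web $\W$. It goes back to Arratia \cite{AR} and T\'oth and Werner \cite{TW}, and was realized as a random compact set of paths in \cite{FINR}. At exceptional points of a path a second path is born, and a particle may switch to it. Vet\H o and Vir\'ag \cite{VV} defined the Brownian web distance $D_{BR}(u,v)$ as the least number of switches needed to go from $u$ to $v$, and obtained it as the limit of a first passage percolation model on coalescing simple random walks. Belair \cite{BEL} extended this to walks that can cross before they coalesce. In this paper we identify all the models in his family that have this limit.

\subsection{Our contributions}
Throughout, $\zeta$ is an integer-valued random variable with mean $0$ and variance $\sigma^2\in(0,\infty)$. It is \emph{aperiodic}: its support lies in no coset of $d\Z$ with $d\ge2$. Coalescing walks with increment $\zeta$ start from all points of $\Z^2$. Given a set $\K\subset\Z^2$, a particle may follow a walk for free, or jump by an element of $\K$ at cost one. After dividing space by $\sigma\sqrt n$ and time by $n$, we write $\V^n$ for the set of walks and $D^n_{RW}$ for the least cost of travel. We call $\K$ \emph{proper} if it is finite and contains a point other than $(0,0)$. Two tail conditions appear:
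\begin{align}
&\lim_{x\to\infty}x^3\,\P(|\zeta|>x)=0,\tag{T3}\label{T3}\\
&\lim_{x\to\infty}x^2(\log x)^k\,\P(|\zeta|>x)=0\quad\text{for every }k\ge0.\tag{T2}\label{T2}
\end{align}

\begin{theorem}\label{main}
The walks can be coupled with $\W$ so that, almost surely, $D^n_{RW}\to D_{BR}$ in the epigraph sense on $\R^4$ if and only if $\K$ is proper and \eqref{T3} holds.
\end{theorem}

Theorem 1.1 of \cite{BEL} gives this convergence when $\E|\zeta|^5<\infty$ and $\K$ is finite, contains horizontal jumps in both directions, and contains no jump backward in time. It is conjectured in \cite[Section 1.3]{BEL} that every proper $\K$ works. Condition \eqref{T3} holds if $\E|\zeta|^3<\infty$, and also for some laws with infinite third moment.

When \eqref{T3} fails, convergence is destroyed by rare starting points whose first step is very long. If the starting point is fixed, much heavier tails are allowed.

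\begin{theorem}\label{rooted}
The walks can be coupled with $\W$ so that, almost surely, $D^n_{RW}(0,\cdot)\to D_{BR}(0,\cdot)$ in the epigraph sense on $\R^2$ if and only if $\K$ is proper and \eqref{T2} holds.
\end{theorem}

Thus $2+\eps$ moments suffice here, but finite variance does not. To prove Theorem \ref{main} we also need the exact condition for convergence of the webs.

\begin{theorem}\label{web}
$\V^n$ converges in distribution to $\W$, in the space of compact sets of paths, if and only if \eqref{T3} holds.
\end{theorem}

Both thresholds come from counting steps of length $\sqrt n$. A macroscopic box contains about $n^{3/2}$ sites, and \eqref{T3} says that it is unlikely to contain such a step. We show that up to time $n$ a ball of radius $k$ around the origin contains only $n$ times a power of $\log n$ sites, the power growing with $k$. Condition \eqref{T2} says that each such ball is unlikely to contain a long step.

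\subsection{Additional remarks}
Our proofs use a coupling that does not depend on $\K$, and this gives an extension to unequal costs. If each nonzero $\kappa\in\K$ has a cost $c_\kappa>0$, the limit is $(\min c_\kappa)D_{BR}$. Indeed, that model lies between the one in which all jumps have the least cost and the one in which only a cheapest jump is allowed.

Aperiodicity is what makes a single jump sufficient. For simple random walks and $\K=\{(2,0)\}$, a particle never gets to the left of the walk on which it starts.

\subsection{Related work}
Newman, Ravishankar and Sun \cite{NRS} proved that $\V^n$ converges to $\W$ under five moments. Belhaouari, Mountford, Sun and Valle \cite{BMSV} showed that $3+\eps$ moments suffice and that all moments below the third are necessary. The $3+\eps$ condition is also the one used for the Brownian net in \cite{SSY}. Theorem 3.2 of \cite{BEL} takes convergence of the webs as its hypothesis. The best earlier result on $D^n_{RW}$ that we know is therefore the combination of \cite{BEL} and \cite{BMSV}: $3+\eps$ moments, with Belair's restrictions on $\K$.

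Finite variance suffices for convergence of the webs in the weaker topology of \cite{BGS}. Freeman and Swart \cite{FS} have announced scaling limits, called augmented Brownian webs, for symmetric increments of finite variance. We have not seen their full statements or proofs, and for symmetric increments Theorem \ref{web} may overlap with their work. For the relation of $D_{BR}$ to the directed landscape and to the Sepp\"al\"ainen--Johansson model, see \cite{DZ} and \cite{RVV}.

We borrow two ideas from \cite{BEL}. One is to identify the boundary of a ball by trapping it between a reflected walk and a continuum boundary with the same limit law (Theorem \ref{boundary}). The other is to use the special points of $\W$ to show that geodesics follow such boundaries (Lemma \ref{switch}). Chaining over scales with the density of coalescing walks is the method of \cite{BMSV}, and long steps are identified as an obstruction in \cite{NRS,BMSV}. We combine the chaining with the truncation inequality of Fuk and Nagaev \cite{FN}. A tail condition analogous to \eqref{T3} is known to be sharp for discrete snakes \cite{JM}.

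\section{Definitions and preliminaries}

\subsection{Basic definitions}
A \emph{site} is a point $v=(x,j)\in\Z^2$, and $j$ is its time. The \emph{environment} is a family $(\zeta_v)$ of independent copies of $\zeta$. The \emph{arrow} at $v$ leads to $v+(\zeta_v,1)$ and has length $|\zeta_v|$. Following arrows from $v$ gives the walk $Y_v$. Let $\F_j$ be generated by the arrows at sites with time less than $j$. A random set $A$ of sites is \emph{adapted} if $\{(x,j)\in A\}\in\F_j$ for all $(x,j)$. For $J\subset\Z$ we put
\[
A[J]:=\{x:(x,j)\in A\text{ for some }j\in J\},\qquad A[j]:=A[\{j\}].
\]

Let $L:=\sigma\sqrt n$, $\phi_n(x,j):=(x/L,j/n)$ and $Q_M:=[-M,M]^2$. Walks are rescaled by $\phi_n$ and interpolated linearly. For $z=(x_z,s_z)\in\Q^2$ let $z_n:=(\lfloor Lx_z\rfloor,\lfloor ns_z\rfloor)$, and let $Y^n_z$ be the rescaled walk from $z_n$.

We use the path space $\Pi$ of \cite[Section 2.1]{SSS}. A path $\pi$ has a starting time $s_\pi$, and
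\[
d(\pi,\gamma):=|\tanh s_\pi-\tanh s_\gamma|\vee\sup_{t\ge s_\pi\wedge s_\gamma}\frac{|\tanh\pi(t\vee s_\pi)-\tanh\gamma(t\vee s_\gamma)|}{1+|t|}.
\]
For real-valued paths, convergence in $\Pi$ is convergence of starting times together with locally uniform convergence. The compact subsets of $\Pi$ carry the Hausdorff metric $d_{\mathcal H}$. The closure $\V^n$ of the set of rescaled walks is almost surely compact \cite{NRS}.

Lower semicontinuous functions $f_n$ converge to $f$ \emph{in the epigraph sense} if at every point $p$:
\begin{itemize}
\item[(E1)] $\liminf f_n(p_n)\ge f(p)$ for every sequence $p_n\to p$;
\item[(E2)] $\limsup f_n(p_n)\le f(p)$ for some sequence $p_n\to p$.
\end{itemize}
This is convergence of epigraphs in the Fell topology, which is compact and metrizable. On $\R^4$ it implies convergence in the metric $d_\star$ of \cite{VV,BEL}; see \cite[Lemma 2.1]{BEL}. Conversely, the definition of $d_\star$ shows that convergence in $d_\star$ gives (E1) and (E2) at all $p=(u,v)$ with $u\ne v$. Our necessity proofs use only such points, so Theorem \ref{main} holds with either definition.

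Constants $C$ may depend on the law of $\zeta$, on $\K$, and on fixed parameters such as $k$ and $M$. ``With high probability'' means with probability tending to one.

\subsection{Percolation models}
A \emph{route} is a finite sequence of sites in which each \emph{move} either follows an arrow or is a \emph{jump} $v\mapsto v+\kappa$ with $\kappa\in\K$. Let $D(u,v)$ be the least number of jumps in a route from $u$ to $v$, with $\min\emptyset=\infty$. Set $D^n_{RW}(\phi_nu,\phi_nv):=D(u,v)$, and $D^n_{RW}:=\infty$ off the rescaled lattice. The balls are
\[
A_k(u):=\{v:D(u,v)\le k\},\qquad A_k:=A_k((0,0)).
\]

For $u=(x,s)$ and $v=(y,t)$ with $s<t$, let $D_{BR}(u,v)$ be the least $k$ for which there are times $s=\tau_0<\dots<\tau_{k+1}=t$ and paths $\gamma_0,\dots,\gamma_k\in\W$ with
\begin{equation}\label{chain}
\gamma_0(s)=x,\qquad\gamma_{i-1}(\tau_i)=\gamma_i(\tau_i)\quad(1\le i\le k),\qquad\gamma_k(t)=y.
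\end{equation}
We set $D_{BR}(u,u)=0$, and $D_{BR}=\infty$ in all remaining cases. This is the lower semicontinuous version of the distance in \cite{VV}.

\subsection{Preliminaries}
The first lemma collects known facts. For (a)--(c) see \cite[Theorem 2.1]{FINR} and \cite[Section 2, in particular Corollary 2.8 and Theorem 2.11]{SSS}. For (d) see \cite{STW} and \cite[Section 2.3]{SSS}.

\begin{lemma}\label{facts}
Statements (a)--(c) hold almost surely.
\begin{itemize}
\item[(a)] $\W$ is compact and contains a path from every point of $\R^2$. Every path that meets $\R^2$ starts there and is real-valued. A fixed point $z$ lies on exactly one path $\pi_z$, which starts at $z$. The paths $\pi_z$, $z\in\Q^2$, are coalescing Brownian motions and are dense in $\W$.
\item[(b)] If $\gamma_m\to\gamma$ in $\W$, $\gamma$ is real-valued and $r>s_\gamma$, then $\gamma_m=\gamma$ on $[r,\infty)$ for large $m$.
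\item[(c)] If a path passes through $w\in\R^2$ after its starting time, then the paths containing $w$ have at most two distinct continuations from $w$.
\item[(d)] Fix $z$ and $(y,r)$ with $r>s_z$. There is a backward path $\hat\pi$ from $(y,r)$ that no path of $\W$ crosses. Given $\pi_z$, it has the law of an independent backward Brownian motion Skorokhod reflected off $\pi_z$.
\end{itemize}
\end{lemma}

The next four lemmas are also standard. The Appendix gives short proofs, which show that Lemmas \ref{coal}--\ref{bennett} need only finite variance.

\begin{lemma}\label{merge}
Almost surely, two paths of $\W$ that meet after both starting times agree from then on. In particular, paths do not cross. Moreover, if $\gamma\in\W$ contains $w=(x,s)$ and $\eps>0$, then $\pi_z=\gamma$ on $[s+\eps,\infty)$ for some $z\in\Q^2$ with $|z-w|<\eps$.
\end{lemma}

\begin{lemma}[\cite{NRS}]\label{coal}
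The walks from $(x,0)$ and $(y,0)$ differ at time $m$ with probability at most $C|x-y|/\sqrt m$. The walks from $\ell$ consecutive sites occupy on average at most $1+C\ell/\sqrt m$ sites after $m$ steps. A given site lies on a walk started $m$ steps earlier with probability at most $C/\sqrt m$.
\end{lemma}

\begin{lemma}[\cite{NRS}]\label{coupling}
One can couple $\W$ with a sequence of environments, one for each $n$, so that almost surely $Y^n_z\to\pi_z$ for all $z\in\Q^2$.
\end{lemma}

We call such a coupling \emph{standard}.

\begin{lemma}[\cite{FN}]\label{bennett}
Let $\zeta_1,\zeta_2,\dots$ be independent copies of $\zeta$. For $y,h>0$,
\[
\P\Big(\exists j\le m:\ |\zeta_1+\dots+\zeta_j|\ge y,\ \max_{i\le j}|\zeta_i|\le h\Big)\le2\Big(\frac{e\sigma^2m}{yh}\Big)^{y/h}.
\]
\end{lemma}

\section{Main results}

\subsection{Statement of main results}

\begin{theorem}\label{suff}
Let $\K$ be proper. In any standard coupling:
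\begin{itemize}
\item[(i)] under \eqref{T3}, $d_{\mathcal H}(\V^n,\W)\to0$ in probability;
\item[(ii)] under \eqref{T3}, $D^n_{RW}\to D_{BR}$ in probability, in the epigraph sense;
\item[(iii)] under \eqref{T2}, $D^n_{RW}(0,\cdot)\to D_{BR}(0,\cdot)$ in probability, in the epigraph sense.
\end{itemize}
\end{theorem}

The logarithms in \eqref{T2} come from the following estimate, which assumes no tail condition beyond finite variance.

\begin{theorem}\label{volume}
Let $\K$ be proper and $k\ge0$. For all large $N$,
\[
N(\log N)^{k-1}\le\sum_{j\le N}\E|A_k[j]|\le CN(\log N)^{2k+2}.
\]
\end{theorem}

\begin{theorem}\label{nec}
\begin{itemize}
\item[(i)] If $\V^n\to\W$ in distribution, then \eqref{T3} holds.
\item[(ii)] If in some coupling $D^n_{RW}$ and $D_{BR}$ almost surely satisfy (E1) and (E2) at all $(u,v)$ with $u\neq v$, then $\K$ is proper and \eqref{T3} holds.
\item[(iii)] If in some coupling $D^n_{RW}(0,\cdot)$ and $D_{BR}(0,\cdot)$ almost surely satisfy (E1) and (E2) at all $v\ne0$, then $\K$ is proper and \eqref{T2} holds.
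\end{itemize}
\end{theorem}

Theorems \ref{main}--\ref{web} follow from Theorems \ref{suff} and \ref{nec}. To pass to almost sure convergence we use the extended Skorokhod coupling \cite[Corollary 6.12]{KAL}. It says that if $f_n(\omega_n)\to f(\omega)$ in distribution, for measurable maps between Polish spaces, then $\omega_n$ and $\omega$ can be coupled so that the convergence is almost sure. In Theorem \ref{main} this makes the webs and the distances converge together.

\subsection{Outline of the proof of the main results}
\textbf{Section 4:} We prove the upper bound in Theorem \ref{volume}. Few walkers can spread over only a few intervals, and the walkers in one interval soon coalesce. These two facts give a recursion over time scales.

\smallskip\noindent\textbf{Section 5:} We show that every piece of a walk without long arrows is close to a path of $\W$, and deduce Theorem \ref{suff}(i).

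\smallskip\noindent\textbf{Section 6:} We show that any one nonzero jump produces both boundaries of the Brownian ball of radius one.

\smallskip\noindent\textbf{Section 7:} We verify (E1) and (E2), completing Theorem \ref{suff}.

\smallskip\noindent\textbf{Section 8:} We prove the lower bound in Theorem \ref{volume}, and Theorem \ref{nec}.

\section{An upper bound on the volume of balls}
For $S\subset\Z$, let $\cov_R(S)$ be the least number of intervals $[a,a+R)$ that cover $S$. For a random set $A$ of sites, define
\[
\|A\|_N:=\sup_J\E\cov_{\sqrt{|J|}}(A[J]),
\]
where $J$ ranges over the finite nonempty integer intervals in $(-\infty,N]$. Taking $|J|=1$ gives $\E|A[j]|\le\|A\|_N$ for $j\le N$. Let $O(I)$ be the set of all sites on walks started from sites of $I$.

\begin{lemma}\label{marker}
Let $I$ be adapted, with all its times in a finite integer interval $J$. For $R\ge1$,
\[
\E\cov_R(O(I)[J])\le3\,\E\cov_R(I[J])+\frac{2\sigma^2}{R^2}\sum_{j\in J}\E|O(I)[j]|.
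\]
\end{lemma}
\begin{proof}
Assume that the sum is finite. During $J$ we keep exactly one particle on each site of $O(I)$, as follows. Particles follow arrows. When several arrive at one site, all but the one that came from furthest left are removed. A particle is born at each unoccupied site of $I$.

Each particle carries a marker, first placed at its position at birth. When the particle gets to distance at least $R$ from its marker, the marker is reset to the current position. Let $\Psi_j$ be the sum of the squared distances between particles and their markers at time $j$. Given $\F_j$, the next step increases this sum by $\sigma^2|O(I)[j]|$ on average, before removals and resets. Removals and births do not increase it, and each reset lowers it by at least $R^2$. Since $\Psi$ starts at $0$ and is nonnegative, the expected number of resets is at most $\sigma^2R^{-2}\sum_{j\in J}\E|O(I)[j]|$.

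Every point of $O(I)[J]$ is at distance less than $R$ from $I[J]$ or from the position of a reset. The claim follows.
\end{proof}

\begin{lemma}\label{flow}
If $I$ is adapted and has only nonnegative times, then $\|O(I)\|_N\le C(\log N)^2\|I\|_N$ for $N\ge3$.
\end{lemma}
\begin{proof}
Let $\alpha:=\|I\|_N<\infty$, let $I_J$ be the part of $I$ with times in $J$, and set
\[
a(m):=\sup_{j\le N}\E\big|O(I_{(j-m,j]})[j]\big|.
\]
Then $a$ is nondecreasing and $a(1)\le\alpha$. Put $\lambda:=\log N$ and $R:=\lambda\sqrt m$. For $j\le N$ and $J=(j-2m,j-m]$, Lemma \ref{marker} gives
\[
\E\cov_R(O(I_J)[j-m])\le3\alpha+2\sigma^2\lambda^{-2}a(m).
\]
The set $O(I_J)[j-m]$ is $\F_{j-m}$-measurable. By Lemma \ref{coal}, each interval in an optimal cover of it contributes on average at most $C\lambda$ sites at time $j$. Adding the walks started during $(j-m,j]$, we obtain
\[
a(2m)\le(1+C/\lambda)\,a(m)+C\lambda\alpha.
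\]
Iterating $\lceil\log_2(N+1)\rceil\le3\lambda$ times gives $\E|O(I)[j]|\le a(N+1)\le C\lambda^2\alpha$ for all $j\le N$.

Now let $J\subset(-\infty,N]$ be any finite integer interval. Apply Lemma \ref{marker}, with $R=\sqrt{|J|}$, to the union of $I_J$ and the sites of $O(I)$ at time $\min J$. This gives $\E\cov_R(O(I)[J])\le3\alpha+C\lambda^2\alpha$.
\end{proof}

If $\K$ has jumps backward in time, the balls need not be adapted. The next lemma deals with this. Let $\K$ be finite, and let the integer $h\ge1$ bound the absolute values of the coordinates of its elements.

\begin{lemma}\label{moves}
Fix $H\ge1$. Let $P$ and $B$ be random sets of sites such that $\{v\in P\}$ is independent of $\zeta_v$ for each $v$. Suppose that every site of $P$ ends a route of at most $H$ moves that starts in $B$ and lies in $P$. Then $\|P\|_N\le C\|B\|_{N+2Hh}$.
\end{lemma}
\begin{proof}
Let $\alpha:=\|B\|_{N+2Hh}$. In at most $H$ moves, a site leads to at most $(|\K|+2)^H$ sites, all within time $Hh$ of it. Hence $\E|P[j]|\le C\alpha$ for $j\le N+Hh$.

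Let $J\subset(-\infty,N]$ be an interval of $m$ integers, and let $J'$ be its $Hh$-neighborhood. Consider the arrows longer than $\sqrt m$ at sites of $P$ with time in $J'$. By independence and Chebyshev's inequality, their expected number is at most $C\alpha|J'|\sigma^2/m\le C\alpha$. Every point of $P[J]$ is within $H(h+\sqrt m)$ of $B[J']$ or of the head of such an arrow. Since $|J'|\le Cm$, we get $\E\cov_{\sqrt m}(P[J])\le C\alpha$.
\end{proof}

\begin{theorem}\label{norm}
Let $\K$ be finite, $k\ge0$ and $N\ge3$. Then $\|A_k\|_N\le C(\log N)^{2k+2}$. Consequently the upper bound in Theorem \ref{volume} holds, and
\begin{equation}\label{long}
\P(\text{some }v\in A_k\text{ with time}\le N\text{ has }|\zeta_v|>y)\le CN(\log N)^{2k+2}\,\P(|\zeta|>y).
\end{equation}
\end{theorem}
\begin{proof}
All routes in this proof start at the origin. A route stopped at its first visit to $v$ does not use the arrow at $v$. Therefore $\{v\in A_k\}$ is independent of $\zeta_v$. Since $A_k$ has no times below $-kh$, both consequences follow from the bound on $\|A_k\|_N$. For $k=0$ that bound is Lemma \ref{flow}. We now pass from $k$ to $k+1$.

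Call a site on a route a \emph{record} if no earlier site on the route has a larger time. Put $H:=(k+1)(h+1)$. If a route has at most $k+1$ jumps, these lose at most $(k+1)h$ units of time. So each site after the first comes at most $H$ moves after a record.

Consider the routes with at most $k$ jumps outside their last $H$ moves. Let $P$ be the set of their endpoints. An initial part of such a route is again such a route, so $\{v\in P\}$ is independent of $\zeta_v$ as before. Lemma \ref{moves} gives $\|P\|_N\le C\|A_k\|_{N+C}$. Let $I\subset P$ be the set of endpoints of those routes in this class that end at a record. Then $I$ is adapted and has nonnegative times.

A route with at most $k+1$ jumps that ends at a record ends in $O(I)$. If it has no jumps, this holds because $I$ contains the origin. Otherwise, take its first record after the last jump. The preceding record lies in $A_k$ and is at most $H$ moves earlier. So the record we took belongs to $I$, and only arrows follow it.

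Cutting a route at its last record, we see that Lemma \ref{moves} applies to $A_{k+1}$ with $B=O(I)$. Together with Lemma \ref{flow}, this yields
\[
\|A_{k+1}\|_N\le C\|O(I)\|_{N+C}\le C(\log N)^2\|A_k\|_{N+C}.\qedhere
\]
\end{proof}

\section{Approximating walks by Brownian web paths}

\subsection{Tame segments}
In Sections 5--7, $\K$ is proper and the coupling is standard. We treat two regimes together.

In the \emph{rooted regime}, \eqref{T2} holds and $\eps_n:=1/\log n$.

In the \emph{global regime}, \eqref{T3} holds, so that $\E[|\zeta|;|\zeta|>x]=o(x^{-2})$. We choose $\eps_n\ge1/\log n$ tending to $0$ so slowly that $n\eps_n^{-1}\E[|\zeta|;|\zeta|>\eps_nL]\to0$. An arrow with displacement $x$ meets $\phi_n^{-1}Q_M$ from at most $(2Mn+2)(2ML+1+|x|)$ sites. In this regime, therefore, for every $M$,
\begin{equation}\label{nolong}
\P(\text{some arrow longer than }\eps_nL\text{ meets }\phi_n^{-1}Q_M)\to0.
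\end{equation}

A \emph{segment} $\gamma:[s,t]\to\R$ is the part of a rescaled walk between two lattice times $s\le t$. It is an \emph{$M$-segment} if $(\gamma(s),s)\in Q_M$ and $t\le M$. It is \emph{tame} if its arrows have length at most $\eps_nL$ before rescaling.

\begin{lemma}\label{modulus}
In either regime, for $M\ge1$ and $\eta\in(0,1)$,
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\P\big(\text{some tame $M$-segment has }t-s\le\delta\text{ and }|\gamma(t)-\gamma(s)|>\eta\big)=0.
\]
\end{lemma}
\begin{proof}
Put $\Lambda:=\eps_n^{-2}n^{4\eps_n/\eta}$. Then $\Lambda\to\infty$ and $\Lambda=n^{o(1)}$. In the rooted regime $\Lambda=e^{4/\eta}(\log n)^2$. Let $i_0$ and $i_1$ be the least integers with $2^{i_0}\ge n/\Lambda$ and $2^{i_1}\ge\delta n$. For $i_0\le i<i_1$ put $\lambda_i:=n/2^i\in(1/\delta,\Lambda]$.

\emph{The first steps.} Apply Lemma \ref{bennett} with $m=2^{i_0+1}\le4n/\Lambda$, $y=\eta L/2$ and $h=\eps_nL$. For large $n$ its bound is at most
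\[
2\Big(\frac{8e\eps_n}{\eta}\,n^{-4\eps_n/\eta}\Big)^{\eta/(2\eps_n)}\le2n^{-2}.
\]
There are $O(n^{3/2})$ starting sites. So with high probability no tame $M$-segment moves by $\eta/2$ in its first $2^{i_0+1}$ steps.

\emph{The later steps.} An \emph{$i$-site} is a site of $\phi_n^{-1}Q_{M+1}$ whose time is a multiple of $2^i$ and which lies on a walk started $2^i$ steps earlier. By Lemma \ref{coal}, the expected number of $i$-sites is at most $C\lambda_i^{3/2}$. An $i$-site is \emph{fast} if its walk moves by $y_i:=L\lambda_i^{-1/4}$ within $2^{i+2}$ steps. By Lemma \ref{bennett} with $h=y_i/4$, the probability of this given the past is at most
\[
4n\lambda_i^{-1}\,\P(|\zeta|>y_i/4)+C\lambda_i^{-2}.
\]
Summing over $i_0\le i<i_1$, the expected number of fast sites is at most
\[
Cn\Lambda^{1/2}\,\P\big(|\zeta|>\tfrac14L\Lambda^{-1/4}\big)+C\sqrt\delta.
\]
In the global regime the first term is at most $n^{-1/2+o(1)}$. In the rooted regime it tends to $0$ by \eqref{T2} with $k=2$.

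\emph{Chaining.} Suppose that the bound on the first steps holds and that there are no fast sites. Take $\delta<1/2$ so small that $\sum_i\lambda_i^{-1/4}\le C\delta^{1/4}\le\eta/2$. Consider a tame $M$-segment of duration at most $\delta$ that starts at the unscaled time $j$. Let $j_i$ be the multiple of $2^i$ in $[j+2^i,j+2^{i+1})$. Then $0<j_{i+1}-j_i<2^{i+2}$, and the segment ends by time $j_{i_1}$. It moves by at most $\eta/2$ before time $j_{i_0}$. By induction on $i$, as long as it lasts, it is at an $i$-site at time $j_i$ and moves by at most $\lambda_i^{-1/4}$ during $[j_i,j_{i+1}]$. Its total displacement is thus at most $\eta$.
\end{proof}

We measure the distance from a segment $\gamma:[s,t]\to\R$ to the Brownian web by
\[
\Delta(\gamma):=\inf_{\pi\in\W}\Big(|s-s_\pi|\vee\sup_{r\le t}|\gamma(r\vee s)-\pi(r\vee s_\pi)|\Big),
\]
the infimum being over real-valued paths.

\begin{theorem}\label{shadow}
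In either regime and for every $M$, the supremum of $\Delta(\gamma)$ over all tame $M$-segments tends to $0$ in probability.
\end{theorem}
\begin{proof}
Fix $\eta,\beta\in(0,1)$. By Lemma \ref{modulus} and the compactness of $\W$, there is a rational $\delta\in(0,\eta/4)$ such that, for large $n$, each of the following has probability at least $1-\beta$.
\begin{itemize}
\item[(1)] No tame $M$-segment moves by more than $\eta$ in its first $3\delta$ units of time.
\item[(2)] No path of $\W$ started in $Q_{M+2}$ moves by more than $\eta$ in its first $\delta$ units of time.
\end{itemize}
For a rational $\theta\in(0,\eta)$ let $F:=(\theta\Z\times\delta\Z)\cap Q_{M+2}$. Call a site $(x,\lfloor rn\rfloor)$ \emph{old} if $r\in\delta\Z$, $(x/L,r)\in Q_{M+1}$, and the site lies on a walk started $\lfloor\delta n/2\rfloor$ steps earlier. Assign to it a point $z\in F$ with time $r$ that is nearest to $(x/L,r)$.

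By Lemma \ref{coal}, the expected number of old sites is bounded uniformly in $n$ and $\theta$. Given $\F_{\lfloor rn\rfloor}$, the walk from an old site fails to meet $Y_{z_n}$ by time $\lfloor(r+\delta)n\rfloor$ with probability at most $C(\theta+1/L)/\sqrt\delta$. We can therefore fix $\theta$ so that, for large $n$, each of the following also has probability at least $1-\beta$.
\begin{itemize}
\item[(3)] The walk from every old site meets its assigned walk by that time.
\item[(4)] $|Y^n_z-\pi_z|\le\eta$ on $[s_z,M+2]$ for all $z\in F$.
\end{itemize}

Assume (1)--(4), and let $\gamma:[s,t]\to\R$ be a tame $M$-segment. Take $r\in\delta\Z\cap[s+\delta,s+2\delta)$. If $t\ge r+\delta$, then $\gamma$ is at an old site at time $\lfloor rn\rfloor$, and we let $z$ be the assigned point. Otherwise we let $z\in F$ be a point with time $r$ nearest to $(\gamma(s),r)$. In both cases $|x_z-\gamma(s)|\le2\eta$. Up to time $t\wedge(r+\delta)$, the functions $\gamma(\cdot\vee s)$ and $\pi_z(\cdot\vee r)$ differ by at most $4\eta$, by (1) and (2). On $[r+\delta,t]$ we have $\gamma=Y^n_z$ by (3), so they differ by at most $\eta$. Hence $\Delta(\gamma)\le4\eta$.
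\end{proof}

\begin{lemma}\label{tame}
Fix $M$. In the global regime, with high probability all $M$-segments are tame. In the rooted regime, for fixed $k$ and $z\in\Q^2$, with high probability all $M$-segments whose sites lie in $A_k(z_n)$ are tame.
\end{lemma}
\begin{proof}
The second claim follows from \eqref{long}, with $N=O(n)$ and $y=L/\log n$, and \eqref{T2}.

For the first, fix $\beta>0$. Choose $M'>M$ so that, with probability at least $1-\beta$, the paths of $\W$ started in $Q_{M+1}$ stay in $[-M'+1,M'-1]$ until time $M+1$. If an $M$-segment is not tame, its part before the first arrow longer than $\eps_nL$ is tame. By Theorem \ref{shadow}, with high probability all such parts have $\Delta<1$. On these two events the long arrow starts in $\phi_n^{-1}Q_{M'}$, and \eqref{nolong} applies.
\end{proof}

In the global regime, call every sequence $(\gamma_n)$ of segments \emph{admissible}, where $\gamma_n$ comes from the $n$th environment. In the rooted regime, require in addition that the sites of $\gamma_n$ lie in $A_k(z_n)$, for some $k$ and $z\in\Q^2$ independent of $n$.

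\begin{corollary}\label{limits}
Every infinite set of positive integers has an infinite subset $\mathcal N$ for which the following holds almost surely. Let $(\gamma_n)$ be any admissible sequence indexed by an infinite subset of $\mathcal N$, with $\gamma_n$ running from $u_n$ to $v_n$. Suppose that $u_n$ and the time of $v_n$ are bounded. Then along a subsequence $(u_n,v_n)\to(u,v)\in\R^4$, and some path of $\W$ starts at $u$ and contains $v$.
\end{corollary}
\begin{proof}
Theorem \ref{shadow}, Lemma \ref{tame} and a diagonal argument over $(M,k,z)$ give a set $\mathcal N$ such that, almost surely, $\Delta(\gamma_n)\to0$ for all such sequences. The approximating paths have a convergent subsequence because $\W$ is compact.
\end{proof}

\subsection{Proof of Theorem \ref{suff}(i)}
Fix $\eta\in(0,1/2)$. Finitely many of the paths $\pi_z$ form an $\eta$-net of $\W$. So with high probability every path of $\W$ is within $2\eta$ of $\V^n$.

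For the other direction, choose an integer $M$ with $2/(1+M)<\eta$ and $1-\tanh M<\eta$. Then choose $M'$ so that, with probability at least $1-\eta$, the paths from $(\pm M'/2,-M-1)$ stay in $\{M+1<|x|<M'-1\}$ until time $M+1$. Since paths do not cross, this implies:
\begin{itemize}
\item[$(*)$] a path of $\W$ started at $(x,s)$ with $|x|\ge M'-1$ and $|s|\le M+1$ avoids $[-M-1,M+1]$ until time $M+1$.
\end{itemize}
With high probability, all $M'$-segments have $\Delta<\eta$ and no arrow longer than $\eps_nL$ meets $\phi_n^{-1}Q_{M'}$. Assume this and $(*)$.

A walk that starts at a time $s\ge M$ is within $\eta$ of any path of $\W$ started at time $s$. Deleting the part of a walk before time $-M$ moves it by at most $\eta$. It thus remains to treat a walk $\gamma$ with starting time $s\in[-M,M)$.

If $|\gamma(s)|\le M'$, then $\gamma|_{[s,M]}$ is an $M'$-segment, so $\gamma$ is within $\eta$ of $\W$. Suppose instead that $\gamma(s)>M'$, the other side being symmetric. If $\gamma$ drops to $M'$ or below by time $M$, then at the first such lattice time it is at least $M'-\eps_n$. From then until time $M$ it is within $\eta$ of a path as in $(*)$. So in any case $\gamma>M$ on $[s,M]$. The same is true of a path of $\W$ from $(M',s)$, and that path is within $\eta$ of $\gamma$.

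We conclude that $\liminf_n\P(d_{\mathcal H}(\V^n,\W)\le2\eta)\ge1-\eta$.\qed

\section{Convergence of boundary curves}

\subsection{The boundary generated by one jump}\label{onejump}
This subsection uses no tail condition. Fix a nonzero $\kappa=(a,b)\in\K$ and write $Y:=Y_{(0,0)}$. For $i\ge|b|$, let $Z_i$ be the walk from $(Y(i)+a,i+b)$. Define
\[
G(j):=\max\big(\{Y(j)\}\cup\{Z_i(j):i\ge|b|,\ i\vee(i+b)\le j\}\big),\qquad X:=G-Y\ge0.
\]
Then $G(j)$ is $\F_j$-measurable. The site $(G(j),j)$ ends a route from the origin that has at most one jump and has all its times in $[0,j]$. Also
\begin{equation}\label{step}
G(j+1)\ge G(j)+\zeta_{(G(j),j)}.
\end{equation}
A horizontal jump to the right, as assumed in \cite{BEL}, keeps $X$ positive. For a general $\kappa$ we must show that $X$ does not stick at $0$.

\begin{lemma}\label{escape}
There are $\ell\ge1$ and $p>0$ such that $\P(X(j+\ell)>0\mid\F_j)\ge p$ for all $j\ge0$.
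\end{lemma}
\begin{proof}
Let $i=|b|$ and $j_0=i\vee(i+b)$. The walks $Y$ and $Z_i$ use only arrows at nonnegative times. By translation to $(Y(j),j)$, it suffices to find $\ell>j_0$ with $\P(Z_i(\ell)>Y(\ell))>0$.

First, $Z_i(j_0)\ne Y(j_0)$ with positive probability. If $b=0$, the difference is $a\ne0$. If $b>0$, it is $a-(Y(2b)-Y(b))$, which is not constant. If $b<0$, choose $c$ in the support of $\zeta$ with $ic+a\ne0$. With positive probability $\zeta_v=c$ at all the sites $(rc,r)$ and $(ic+a+rc,r)$ with $0\le r<i$. The difference is then $ic+a$.

After time $j_0$, and until it hits $0$, the difference $Z_i-Y$ is a random walk with increment $\zeta-\zeta'$, where $\zeta'$ is an independent copy of $\zeta$. Since $\zeta$ takes values of both signs, this increment can take some value $d\ge2$. By aperiodicity it can also take a value not divisible by $d$. Using the latter once if necessary, we make the difference nonzero modulo $d$. Repeated steps of $+d$ then make it positive without visiting $0$.
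\end{proof}

\begin{lemma}\label{reflect}
There are random variables $R(N)\le G(N)$ such that, for independent standard Brownian motions $B$ and $B'$,
\[
\frac{(Y(N),R(N))}{\sigma\sqrt N}\xrightarrow{d}\Big(B(1),\ \max_{0\le\tau\le1}\big[B(\tau)+B'(1)-B'(\tau)\big]\Big).
\]
The second coordinate of the limit is almost surely larger than the first.
\end{lemma}
\begin{proof}
Let $T(j):=\sum_{i<j}\zeta_{(G(i),i)}$ and $R(N):=\max_{0\le i\le N}[Y(i)+T(N)-T(i)]$. By \eqref{step} and $G\ge Y$, we have $R(N)\le G(N)$.

Let $\theta_j:=\zeta_{(G(j),j)}$ if $X(j)>0$, and let $\theta_j$ be a fresh independent copy of $\zeta$ otherwise. Include the fresh variables in the filtration. Then $T'(j):=\sum_{i<j}\theta_i$ and $Y$ are independent random walks with increment $\zeta$. While $X>0$, its increments are at least those of the symmetric walk $T'-Y$. By Sparre Andersen's theorem \cite[Section XII.7]{FEL}, a symmetric walk stays nonnegative for $N$ steps with probability at least $\binom{2N}N4^{-N}\ge1/(2\sqrt N)$. For $0\le j\le N$ let
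\[
E_j:=\{X(j)=0,\ X>0\text{ on }[j+\ell,N+\ell]\}.
\]
Lemma \ref{escape} gives $\P(E_j)\ge p\,\P(X(j)=0)/(2\sqrt N)$. At most $\ell$ of these events occur, so
\[
\sum_{j\le N}\P(X(j)=0)\le2\ell\sqrt N/p.
\]
The martingale $T-T'$ therefore has variance $2\sigma^2\sum_{j<N}\P(X(j)=0)=O(\sqrt N)$ at time $N$. By Doob's inequality we may replace $T$ by $T'$ in $R(N)$, and Donsker's theorem gives the limit. The last claim holds because $B-B'$ almost surely does not attain its maximum over $[0,1]$ at time $1$.
\end{proof}

\subsection{Identification of the limit}
For $z\in\Q^2$ and rationals $s_z\le q<r$, define
\[
\bb^+_{z,q,r}:=\sup\{\gamma(r):\gamma\in\W,\ \gamma(\tau)=\pi_z(\tau)\text{ for some }\tau\in[q,r]\}.
\]
Define $\bb^-_{z,q,r}$ with an infimum, and put $\bb^0_{z,q,r}:=\pi_z(r)$.

For the discrete versions, run the construction of Section \ref{onejump} from the site of $Y_{z_n}$ at time $\lfloor qn\rfloor$. Let $G^{n,+}_{z,q,r}$ be the resulting position at time $\lfloor rn\rfloor$, divided by $L$. Define $G^{n,-}_{z,q,r}$ with a minimum in place of the maximum, and put $G^{n,0}_{z,q,r}:=Y_{z_n}(\lfloor rn\rfloor)/L$.

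\begin{theorem}\label{boundary}
In either regime, $G^{n,\ast}_{z,q,r}\to\bb^\ast_{z,q,r}$ in probability for $\ast\in\{+,-,0\}$.
\end{theorem}
\begin{proof}
The case $0$ is immediate. Our hypotheses are invariant under reflection of space, so it suffices to treat $+$. Write $G^n$ and $\bb$ for the two variables. For a Brownian motion $B'$ independent of $\pi_z$, let
\[
\rho:=\max_{q\le\tau\le r}\big[\pi_z(\tau)+B'(r)-B'(\tau)\big].
\]
By Lemma \ref{reflect} and the Markov property at time $\lfloor qn\rfloor$,
\begin{equation}\label{b1}
\liminf_n\E\tanh G^n\ge\E\tanh\rho.
\end{equation}

Let $\hat\pi$ be the backward path from $(y,r)$ in Lemma \ref{facts}(d). If $\hat\pi>\pi_z$ on $[q,r]$, then $\bb\le y$, because no path crosses $\hat\pi$. Until it touches $\pi_z$, the path $\hat\pi$ is distributed as $\tau\mapsto y+B'(\tau)-B'(r)$. Hence $\P(\bb\le y)\ge\P(\rho<y)$ for all $y$, and
\begin{equation}\label{b2}
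\E\tanh\bb\le\E\tanh\rho.
\end{equation}

Finally, $G^n$ is the final position of a segment that starts within $o(1)$ of the graph of $\pi_z$ over $[q,r]$. These segments lie in $A_1(z_n)$, so they are admissible. By Corollary \ref{limits}, every subsequence has a further subsequence along which $\limsup G^n\le\bb$ almost surely. Thus $\E(\tanh G^n-\tanh\bb)^+\to0$. By \eqref{b1} and \eqref{b2},
\[
\E|\tanh G^n-\tanh\bb|=2\E(\tanh G^n-\tanh\bb)^++\E\tanh\bb-\E\tanh G^n\to0.\qedhere
\]
\end{proof}

The proof also gives $\E\tanh\bb=\E\tanh\rho>\E\tanh\pi_z(r)$. Taking $z=0$ and $q=0$, we recover a fact about $\W$ alone:
\begin{equation}\label{one}
\P(D_{BR}(0,v)=1\text{ for some }v)>0.
\end{equation}

\section{Epigraph convergence of $D^n_{RW}$ to $D_{BR}$}

\subsection{Following a switch}
The first lemma adapts the argument of \cite[Theorem 6.1]{BEL}.

\begin{lemma}\label{switch}
The following holds almost surely. Let $z\in\Q^2$, $\tau>s_z$ and $\gamma\in\W$, with $\gamma(\tau)=\pi_z(\tau)$. Then there are rationals $q<\tau<r$ arbitrarily close to $\tau$, and $\ast\in\{+,-,0\}$, with $\gamma(r)=\bb^\ast_{z,q,r}$.
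\end{lemma}
\begin{proof}
Fix any rational $r>\tau$. If $\gamma(r)=\pi_z(r)$ we are done, so suppose by symmetry that $\gamma(r)>\pi_z(r)$. By Lemma \ref{merge}, $\gamma>\pi_z$ on $(\tau,r]$. Clearly $\bb^+_{z,q,r}\ge\gamma(r)$ for $s_z<q<\tau$. Suppose that the inequality is strict along a sequence $q_m\uparrow\tau$. Then there are $\gamma_m\in\W$ and $\tau_m\in[q_m,r]$ with $\gamma_m(\tau_m)=\pi_z(\tau_m)$ and $\gamma_m(r)>\gamma(r)$.

We have $\tau_m\le\tau$, since otherwise $\gamma_m$ would cross $\gamma$. Also $\gamma_m$ starts at time $\tau_m$, since otherwise it would merge with $\pi_z$. By compactness, a subsequence converges to a path $\gamma'$ started at $(\pi_z(\tau),\tau)$. By Lemma \ref{facts}(b), $\gamma'(r)>\gamma(r)>\pi_z(r)$. These three continuations contradict Lemma \ref{facts}(c).
\end{proof}

\begin{lemma}\label{join}
Fix $z,q,r,\ast$ as in Theorem \ref{boundary}, a point $z'\in\Q^2$ with $s_{z'}<r$, and a rational $r'>r$. With high probability the following holds: if $\bb^\ast_{z,q,r}=\pi_{z'}(r)$, then the walk from $(LG^{n,\ast}_{z,q,r},\lfloor rn\rfloor)$ meets $Y_{z'_n}$ by time $\lfloor r'n\rfloor$.
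\end{lemma}
\begin{proof}
The positions of the two walks at time $\lfloor rn\rfloor$ are $\F_{\lfloor rn\rfloor}$-measurable. By Lemma \ref{coal}, the probability that they are within $\eps L$ and the walks fail to meet in time is at most $C\eps/\sqrt{r'-r}$ for large $n$. By Theorem \ref{boundary}, the probability that they are further apart while $\bb^\ast_{z,q,r}=\pi_{z'}(r)$ tends to $0$. Now let $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{suff}(ii) and (iii)}
We use the global regime for (ii) and the rooted regime for (iii). In (iii), the points $u$ and $u_n$ below equal $0$. Given any subsequence, choose a further subsequence $\mathcal N$ as in Corollary \ref{limits}. Thin it so that almost surely, for all rational parameters, the convergence in Theorem \ref{boundary} holds along $\mathcal N$ and the statement of Lemma \ref{join} holds for all large $n\in\mathcal N$. It suffices to prove (E1) and (E2) along $\mathcal N$.

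\emph{Proof of (E1).} Let $(u_n,v_n)\to(u,v)$, and suppose that $D^n_{RW}(u_n,v_n)=k<\infty$ along a subsequence. An optimal route consists of $k+1$ segments, which are admissible. They are joined by jumps whose rescaled size tends to $0$. Since segments run forward in time, all their times are bounded. Apply Corollary \ref{limits} to the segments in order. We obtain points $u=w_0,w_1,\dots,w_{k+1}=v$ such that a path of $\W$ leads from $w_i$ to $w_{i+1}$ for each $i$. After deleting repeated points, we get $D_{BR}(u,v)\le k$.

\emph{Proof of (E2).} The cases $u=v$ and $D_{BR}(u,v)=\infty$ are trivial. Otherwise let $k=D_{BR}(u,v)$, take $\gamma_i$ and $\tau_i$ as in \eqref{chain}, and fix $\eps\in(0,\tau_1-\tau_0)$. We construct points $z^i\in\Q^2$ and rationals $r_i\in(\tau_i,\tau_{i+1})$ with $r_i>s_{z^i}$, for $0\le i\le k$, such that $|z^0-u|<\eps$ and:
\begin{itemize}
\item $\pi_{z^i}=\gamma_i$ on $[r_i,\infty)$;
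\item for large $n\in\mathcal N$, the site of $Y_{z^i_n}$ at time $\lfloor r_in\rfloor$ lies in $A_i(z^0_n)$.
\end{itemize}
For $i=0$ use Lemma \ref{merge}. In (iii) we have $\gamma_0=\pi_0$ and take $z^0=0$.

Suppose that $z^i$ and $r_i$ are given, with $i<k$. Lemma \ref{switch} gives rationals $q,r$ with $r_i<q<\tau_{i+1}<r<\tau_{i+2}$ and $\gamma_{i+1}(r)=\bb^\ast_{z^i,q,r}$. Lemma \ref{merge} gives $z^{i+1}$ with time less than $r$ and $\pi_{z^{i+1}}=\gamma_{i+1}$ on $[r,\infty)$. Take any rational $r_{i+1}\in(r,\tau_{i+2})$. A particle on $Y_{z^i_n}$ at time $\lfloor r_in\rfloor$ can reach $(LG^{n,\ast}_{z^i,q,r},\lfloor rn\rfloor)$ with at most one jump. By Lemma \ref{join}, arrows then take it to $Y_{z^{i+1}_n}$ by time $\lfloor r_{i+1}n\rfloor$. This completes the construction.

Let $v_n$ be the rescaled site of $Y_{z^k_n}$ at time $\lfloor tn\rfloor$. Then $v_n\to v$ and $\phi_nz^0_n\to z^0$, and $D^n_{RW}(\phi_nz^0_n,v_n)\le k$ for large $n\in\mathcal N$. A diagonal argument as $\eps\to0$ gives (E2).\qed

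\section{Necessity of the conditions}

\subsection{The jump set and condition (T3)}
We first show that $\K$ is proper in parts (ii) and (iii) of Theorem \ref{nec}. If $\K\subset\{(0,0)\}$, then $D^n_{RW}$ takes only the values $0$ and $\infty$. By (E1) and (E2) so does its limit, contradicting \eqref{one}.

If $\K$ is infinite, take distinct $\kappa_i=(a_i,b_i)\in\K$ and put $n_i:=a_i^2\vee|b_i|\to\infty$. Along a subsequence, $\phi_{n_i}\kappa_i$ converges to a deterministic point $w\ne0$. Then (E1) gives $D_{BR}(0,w)\le1$ almost surely. But $D_{BR}(0,w)=\infty$ almost surely, by Lemma \ref{facts}(a).

Now suppose that \eqref{T3} fails. Then $\limsup x^3\P(x<|\zeta|\le2x)>0$, since otherwise summing over dyadic intervals would give \eqref{T3}. Hence, for some $c>0$ and infinitely many $n$,
\[
p_n:=\P(L<|\zeta|\le4L)\ge cn^{-3/2}.
\]
Call an arrow \emph{large} if its length is in $(L,4L]$. For these $n$, some site of $\phi_n^{-1}Q_1$ has a large arrow with probability bounded away from $0$. In any coupling, therefore, with positive probability this occurs for infinitely many $n$.

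On that event, the rescaled ends of these arrows have a limit point $(u,v)$, where $u$ and $v$ are distinct and have the same time. Then (E1) gives $D_{BR}(u,v)=0$, whereas $D_{BR}(u,v)=\infty$. This proves (ii). Moreover, the rescaled walks that begin with these arrows start in $Q_1$ and move by at least $1$ in time $1/n$. No subsequence of them can converge to a path of $\W$. So $\V^n\to\W$ almost surely in no coupling, and Skorokhod's theorem gives (i).

\subsection{A lower bound on the volume of balls}
Let $\K$ be proper. Let $\mathcal C_k(m,w)$ be the set of sites $(x,m)$ with $|x|\le w$ that end a route from the origin with at most $k$ jumps and with all its times in $[0,m]$. This set depends only on the arrows at times in $[0,m)$.

\begin{lemma}\label{cloud}
For each $k$ and all large $n$, there are positive integers $m,w\le n^{1/4}$ such that $\E|\mathcal C_k(m,w)|\ge2(\log n)^{k-1}$.
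\end{lemma}
\begin{proof}
Let $Y$ and $G$ be as in Section \ref{onejump}. We first claim that
\begin{equation}\label{spread}
\P\big(|G(N)|\le2\sqrt N(\log N)^8\big)\to1\quad\text{as }N\to\infty.
\end{equation}
By \eqref{long} and Chebyshev's inequality, with high probability no site of $A_1$ with time at most $N$ has an arrow longer than $\sqrt N(\log N)^3$. By Theorem \ref{norm}, with high probability $A_1[\{0,\dots,N\}]$ is covered by at most $(\log N)^5$ intervals of length $\sqrt{N+1}$. The route to $(G(N),N)$ then stays in these intervals and has moves of horizontal size at most $\sqrt N(\log N)^3$. This proves \eqref{spread}.

Put $g:=\lceil(\log n)^9\rceil$, $m_i:=g^{4i}$ and $w_i:=g^{2i+1}$. Let $s$ be the largest index with $m_s\le n^{1/4}$. Then $s$ is of order $\log n/\log\log n$, and $w_s\le n^{1/4}$. Let $f_k(i):=\E|\mathcal C_k(m_i,w_i)|$. By Chebyshev's inequality, $f_0(i)\ge1/2$ for large $n$.

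For $i<s$ put $N:=m_{i+1}-m_i$, and consider the $\F_N$-measurable events
\[
E:=\{|Y(N)|\le w_{i+1}/2\},\qquad E':=\{|G(N)|\le w_{i+1}/2,\ G(N)-Y(N)>2w_i\}.
\]
We have $g^4-1\le N\le n$, $w_{i+1}\ge g\sqrt N$ and $w_i\le2\sqrt N/g$. Hence $\P(E)\ge\beta:=1-4\sigma^2/g^2$. By \eqref{spread} and Lemma \ref{reflect}, $\P(E')\ge1/2$ for large $n$, uniformly in $i$.

On $E$, the set $\mathcal C_k(m_{i+1},w_{i+1})$ contains the copy of $\mathcal C_k(m_i,w_i)$ grown from $(Y(N),N)$. On $E'$, it contains the copy of $\mathcal C_{k-1}(m_i,w_i)$ grown from $(G(N),N)$, and the two copies are disjoint. By the Markov property, for $k\ge1$,
\[
f_k(i+1)\ge\beta f_k(i)+\tfrac12f_{k-1}(i).
\]
Induction gives $f_k(i)\ge\beta^i2^{-k-1}\binom ik$. Since $\beta^s\to1$, we get $f_k(s)\ge c(\log n/\log\log n)^k$ for some $c>0$ depending on $k$. Take $m=m_s$ and $w=w_s$.
\end{proof}

For these $m$ and $w$, let $U_r$ be the copy of $\mathcal C_k(m,w)$ grown from $(Y(r),r)$. It is a subset of $A_k$ at time $r+m$. Summing $\E|U_r|$ over $0\le r\le n-m$ proves the lower bound in Theorem \ref{volume}.

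\subsection{Proof of Theorem \ref{nec}(iii)}
We already know that $\K$ is proper. Suppose that \eqref{T2} fails. By dyadic summation as before, there are an integer $j\ge0$ and $c>0$ with $p_n\ge cn^{-1}(\log n)^{-j}$ for infinitely many $n$. We work along these $n$. Take $k=j+3$, $N=\lfloor n/\log n\rfloor$ and $U=\bigcup_{0\le r<N}U_r$.

The variable $|U_r|$ is at most $2w+1$, is independent of $\F_r$, and is $\F_{r+m}$-measurable. So $|U|$ has variance at most $2mN(2w+1)^2=o(N^2)$. By Lemma \ref{cloud}, with high probability
\[
|U|\ge\nu:=N(\log n)^{j+2}.
\]
The arrows at the sites of $U_r$ are independent of $\F_{r+m}$. Revealing them in the order of $r$ gives
\[
\E\big[(1-p_n)^{-|U|};\ \text{no site of $U$ has a large arrow}\big]=1.
\]
The probability that $|U|\ge\nu$ and no site of $U$ has a large arrow is thus at most $e^{-p_n\nu}$, which tends to $0$.

By Doob's inequality, with high probability $\max_{r\le N}|Y(r)|\le L(\log n)^{-1/4}$, and then $\phi_nU$ lies within $o(1)$ of the origin. So with high probability $A_k$ contains the head of a large arrow whose rescaled tail is $o(1)$. In any coupling, almost surely this occurs for infinitely many $n$. The rescaled heads have a limit point $v=(x,0)$ with $1\le|x|\le4$. Then (E1) gives $D_{BR}(0,v)\le k$, whereas $D_{BR}(0,v)=\infty$.\qed

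\section{Appendix}

\begin{proof}[Proof of Lemma \ref{merge}]
By Lemma \ref{facts}(a) and (b), from any time after its start a path agrees with some $\pi_{z'}$, $z'\in\Q^2$, that started before that time. These paths coalesce on meeting, which gives the first claim. For the second, choose a rational $r\in(s,s+\eps/2)$ with $|\gamma(r)-x|<\eps/2$, and $z'$ with $\gamma=\pi_{z'}$ on $[r,\infty)$. As a rational $x'$ decreases to $\pi_{z'}(r)$, the meeting time of $\pi_{(x',r)}$ and $\pi_{z'}$ decreases. Its limit is $r$, almost surely for all $z'$ and $r$, by the Markov property at time $r$. Take $z=(x',r)$ with $x'$ close enough to $\gamma(r)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{coal}]
The difference of two independent walks is irreducible and centered, with finite variance. Started from $1$, it avoids $0$ for $m$ steps with probability at most $C/\sqrt m$ \cite[Section 32]{SPI}. Summing over neighboring pairs gives the first two claims. For the third, divide $\Z$ into blocks of length $\ell$. By translation invariance, $\ell$ times the probability in question is at most the expected size of the image of one block. Now let $\ell\to\infty$.
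\end{proof}

\begin{proof}[Proof of Lemma \ref{coupling}]
Finitely many coalescing walks can be built from independent ones: when two walks that are still free meet, the one with the larger index follows the other from then on. The result is a function of the independent paths and their pairwise first meeting times. This function is continuous where those times are distinct.

By Donsker's and Skorokhod's theorems, we may assume that the independent rescaled walks converge almost surely to independent Brownian motions. The first meeting times of the latter are finite and distinct. The discrete meeting times converge to them in probability. Indeed, uniform convergence rules out a much earlier meeting. Once two walks are within $\eps L$, Lemma \ref{coal} shows that they meet in $\delta n$ more steps, except with probability $C\eps/\sqrt\delta$.

Thus $(Y^n_z)_{z\in\Q^2}$ converges in distribution to $(\pi_z)_{z\in\Q^2}$ in the product topology. Apply \cite[Corollary 6.12]{KAL}.
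\end{proof}

\begin{proof}[Proof of Lemma \ref{bennett}]
We may assume that $yh>\sigma^2m$, and define $\theta>0$ by $e^{\theta h}=yh/(\sigma^2m)$. Since $(e^x-1-x)/x^2$ is increasing and $\E(\zeta\wedge h)\le0$,
\[
\E e^{\theta(\zeta\wedge h)}\le1+\sigma^2h^{-2}e^{\theta h}\le e^{y/(hm)}.
\]
So $\exp\big(\theta\sum_{i\le j}(\zeta_i\wedge h)-jy/(hm)\big)$ is a supermartingale. By the maximal inequality, the truncated sums reach $y$ by time $m$ with probability at most $e^{y/h-\theta y}=(e\sigma^2m/(yh))^{y/h}$. The same applies to $-\zeta$.
\end{proof}

\end{document}
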